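# Prescribing the endomorphisms of ℝ and the automorphisms of ℂ without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct models of ZF + DC in which the endomorphism ring of $(\mathbb R,+)$, or the automorphism group of the field $\mathbb C$, has discontinuous elements and can nevertheless be computed exactly. The group $\mathrm{Aut}(\mathbb C)$ can be $\mathbb Z*\mathbb Z/2$. The ring $\mathrm{End}(\mathbb R,+)$ can be the free product of $\mathbb R$ with any nonzero countable $\mathbb Q$-algebra; for instance, $\mathbb R$ can be isomorphic to $\mathbb R^3$ but not to $\mathbb R^2$. We also show that neither of the statements "$\mathbb R$ has a Hamel basis" and "$\mathbb C$ has a discontinuous automorphism" implies the other. No large cardinals are used.

## 1. Introduction

Call an automorphism of the field $\mathbb C$ *wild* if it is discontinuous, that is, different from the identity and conjugation. Hamel bases and wild automorphisms are the two classical sources of discontinuous additive functions. The following was known about their strength.

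- Larson and Zapletal [LZ1] proved that a discontinuous endomorphism of $(\mathbb R,+)$ yields a Vitali set. They asked whether it yields **(1)** a Hamel basis, and whether it yields **(2)** a wild automorphism.
- Hamel bases and transcendence bases can exist in models of ZF + DC with no well-ordering of $\mathbb R$ [BCSWY, HS, LZ2].
- Larson and Shelah [LS] recently answered (1) negatively. They asked whether a discontinuous endomorphism makes $\mathbb R$ a nontrivial direct sum. They also recorded Karagila's question of whether various kinds of discontinuous endomorphisms can be separated.
- There are general criteria for *all* homomorphisms between Polish groups to be continuous in a choiceless forcing extension [Z, Corollary 8.6]. These cannot apply when a Hamel basis exists.

The model of [LS] contains one discontinuous map and omits one other object. We determine all the maps that such a model contains. Every consistency statement below is relative to ZF alone.

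**Theorem A.** *It is consistent with ZF + DC that $\mathrm{Aut}(\mathbb C)$ is the free product $\mathbb Z*\mathbb Z/2$, generated by one wild automorphism and conjugation, and that $\mathbb R$ has neither a Hamel basis nor a transcendence basis.*

So even a wild automorphism does not yield a Hamel basis, and $\mathrm{Aut}(\mathbb C)$ can be countably infinite. The next theorem answers (2) negatively in a strong form.

**Theorem B.** *It is consistent with ZF + DC that $\mathbb R$ has a Hamel basis, while every homomorphism from a connected Lie group with perfect Lie algebra to a Polish group is continuous. In this model $\mathbb C$ has no wild automorphism, and $\mathbb R$ has no nonzero derivation and no transcendence basis.*

Our third theorem is an analogue of Corner's realization theorem [C] in which the group is always the real line. Algebras are associative and unital, and $*_{\mathbb Q}$ is the coproduct (free product) of $\mathbb Q$-algebras.

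**Theorem C.** *For every nonzero countable $\mathbb Q$-algebra $A$ there is a model of ZF + DC in which*
$$\mathrm{End}(\mathbb R,+)\cong\mathbb R*_{\mathbb Q}A,$$
*with the factor $\mathbb R$ acting by multiplication. In this model there is no nonzero homomorphism $\mathbb R\to\mathbb Q$, hence no Hamel basis, and $\mathbb C$ has no wild automorphism.*

**Corollary D.** *Each of the following is consistent with ZF + DC + "there is no Hamel basis".*

1. *For any given $d\ge1$: the groups $\mathbb R^m$ and $\mathbb R^n$ $(m,n\geq 1)$ are isomorphic exactly when $m\equiv n\pmod d$.*
2. *$(\mathbb R,+)$ has a discontinuous endomorphism, but is directly indecomposable and has only continuous automorphisms.*
3. *$(\mathbb R,+)$ has a discontinuous automorphism, but no discontinuous involution.*
4. *$(\mathbb R,+)$ has a discontinuous involution, but no homomorphism onto $\mathbb Q$.*
5. *The isomorphism types of direct summands of the groups $\mathbb R^n$ form, under $\oplus$, any prescribed countable conical commutative monoid with order unit $u\ne0$, with $\mathbb R$ corresponding to $u$.*

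Here *conical* means that $a+b=0$ implies $a=b=0$, and $u$ is an *order unit* if every element is a summand of a multiple of $u$. Item 2 answers the last question of [LS]. Items 2–4 give separations of the kind Karagila asked for. We do not address the other questions in [LS].

**Method.** We add a generic basis, automorphism or module structure to a Cohen model. The framework is a version of balanced forcing [LZ2], carried out over Cohen extensions as in [HS, F, LS]. The key lemma of [LS] finds the linear relations between the models generated by $x$, $y$ and $x-y$, for mutually generic reals $x,y$. We replace $\mathbb R$ by other Polish groups and find the *algebraic* relations as well, using Weil's theorem on birational group laws. We then choose groups whose generic point encodes an entire free orbit of the added structure. This turns an arbitrary homomorphism in the final model into a continuous one on the larger group, where it can be classified.

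## 2. Functional equations modulo meager sets

This section is in ZFC. "Almost everywhere" (a.e.) means outside a meager set. We use three standard facts [K]: the Kuratowski–Ulam theorem (KU); Borel functions are continuous on a dense $G_\delta$ set; and preimages of meager sets under continuous open maps are meager. The last fact justifies substitutions such as $(x,y)\mapsto(ax,yb)$ or $(x,y)\mapsto(x,xy)$ in a.e. identities.

Throughout, $G$ is a Polish group. A *local homomorphism* from $G$ to a Polish group $Y$ is a continuous map $\psi$, defined near $1$, such that $\psi(uv)=\psi(u)\psi(v)$ for all $u,v$ near $1$. The first two lemmas are variants of classical facts.

**Lemma 2.1.** *Let $O\ni1$ be open in $G$, and let $\varphi:G\to Y$ be Borel with $\varphi(uv)=\varphi(u)\varphi(v)$ a.e. on $O\times O$. Then $\varphi$ agrees a.e. near $1$ with a local homomorphism. If $O=G$, it agrees a.e. with a continuous homomorphism.*

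*Proof.* Choose a symmetric open $U\ni1$ with $UUU\subseteq O$, taking $U=G$ if $O=G$. Fix $a\in UU$. For a.e. $(y,y')\in U\times U$,
$$\varphi(ay')=\varphi(ay)\varphi(y^{-1}y'),\qquad \varphi(y')=\varphi(y)\varphi(y^{-1}y').$$
Hence $\varphi(ay)\varphi(y)^{-1}$ takes a constant value $\psi(a)$ for a.e. $y\in U$.

Let $\varphi$ be continuous on the comeager set $D$. If $a_n\to a$ in $UU$, choose one $y$ that computes $\psi(a)$ and all $\psi(a_n)$, with $ay$ and all $a_ny$ in $D$. This shows $\psi(a_n)\to\psi(a)$, so $\psi$ is continuous. By KU, $\psi=\varphi$ a.e. on $UU$. Thus $\psi(uv)=\psi(u)\psi(v)$ holds a.e., and hence everywhere, on $U\times U$. ∎

**Lemma 2.2.** *Let $r,s,t:G\to\mathbb R$ be Borel, with $t(xy)=r(x)+s(y)$ a.e. on a nonempty open box $U_1\times U_2$. Then there are $a\in U_1$, $b\in U_2$ and a local homomorphism $\psi$ such that $t(aub)=t(ab)+\psi(u)$ for a.e. $u$ near $1$.*

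*Proof.* By KU, choose $(a,b)$ so that the equation holds at $(a,b)$, at $(a,y)$ for a.e. $y\in U_2$, and at $(x,b)$ for a.e. $x\in U_1$. Put $\varphi(u)=t(aub)-t(ab)$. For a.e. $u$ near $1$,
$$\varphi(u)=r(au)-r(a)=s(ub)-s(b).$$
So $\varphi(uv)=r(au)+s(vb)-r(a)-s(b)=\varphi(u)+\varphi(v)$ a.e. near $(1,1)$. Apply Lemma 2.1. ∎

We now replace addition by an arbitrary rational function. Let $f,g$ be finite tuples of complex Borel functions on an open set $U$.

- $f$ is *rational in* $g$ if each coordinate of $f$ is a.e. equal to $P(g)/Q(g)$, for complex polynomials $P,Q$ with $Q(g)\neq0$ a.e. This relation is transitive.
- $g$ is *dominant* into an irreducible affine variety $X$ if $g\in X$ a.e., and $P(g)\ne0$ a.e. for every polynomial $P$ not vanishing identically on $X$.

Every $g$ is dominant on some nonempty open $U'\subseteq U$. Indeed, by Noetherianity choose $U'$ to maximize the ideal of those $P$ with $P(g)=0$ a.e. on $U'$. If $P(g)$ vanishes on a nonmeager subset of $U'$, it vanishes a.e. on a smaller open set, so $P$ is in the ideal. Hence the ideal is prime, and its zero set serves as $X$.

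Dominance passes to nonempty open subsets. By KU, if $g_1,g_2$ are dominant into $X_1,X_2$, then $(g_1(x),g_2(y))$ is dominant into $X_1\times X_2$. An identity between rational functions that holds a.e. along a dominant map holds identically.

**Lemma 2.3.** *Let $X_1,X_2$ be irreducible affine varieties and $R=P/Q\in\mathbb C(X_1\times X_2)$. Let $Z_i\subseteq X_i$ be Zariski dense, with $Q(\xi,\cdot)$ and $Q(\cdot,\eta)$ not identically zero for $\xi\in Z_1$, $\eta\in Z_2$. Then $R$ lies in the field generated over $\mathbb C$ by the functions $R(\cdot,\eta)$, $\eta\in Z_2$, and $R(\xi,\cdot)$, $\xi\in Z_1$.*

*Proof.* Assume $R\neq0$. Let $F_i=\mathbb C(X_i)$, and let $E_1\subseteq F_1$ and $E_2\subseteq F_2$ be generated over $\mathbb C$ by the two families. Expand $P$ and $Q$ over $F_1$ in terms of finitely many linearly independent $w_l\in\mathbb C[X_2]$. Since $RQ=P$, the family consisting of the $w_l$ and the $Rw_l$ is linearly dependent over $F_1$. Take a minimal dependence
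$$b_n=\sum_{i<n}c_ib_i,\qquad c_i\in F_1.$$

The vectors $(b_i(\cdot,\eta))_{i<n}$, $\eta\in Z_2$, span $F_1^{n-1}$. Otherwise a nontrivial $F_1$-combination of $b_1,\dots,b_{n-1}$ would vanish for all $\eta\in Z_2$, and hence identically. All $b_i(\cdot,\eta)$ lie in $E_1$, so Cramer's rule gives $c_i\in E_1$.

The dependence therefore reads $\sum e_lw_l+R\sum e'_lw_l=0$, with coefficients in $E_1$ that are not all zero. The $w_l$ are independent over $F_1$, so $\sum e_l'w_l\ne0$ and $R\in E_1F_2$. Symmetrically $R\in F_1E_2$. Since $F_1,F_2$ are linearly disjoint over $\mathbb C$, we have $E_1F_2\cap F_1E_2=E_1E_2$. ∎

We use the following form of **Weil's theorem** [W]. Let $X$ be an irreducible complex variety and $m:X\times X\dashrightarrow X$ a rational map. Suppose that $(\xi,\eta)\mapsto(\xi,m(\xi,\eta))$ and $(\xi,\eta)\mapsto(m(\xi,\eta),\eta)$ are birational, and that $m$ is associative as a rational map. Then some birational map from $X$ to a connected algebraic group carries $m$ to the group law.

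The next result is a Baire category version of Weierstrass's theorem on functions with an addition theorem. Its proof is in the spirit of Hrushovski's group configuration arguments.

**Theorem 2.4.** *Let $r,s$ be finite tuples of complex Borel functions on $G$, and let $t:G\to\mathbb C$ be Borel. Suppose $t(xy)$ is rational in $(r(x),s(y))$ on a nonempty open box $U_1\times U_2$. Then there are $a\in U_1$, $b\in U_2$, a connected complex algebraic group $Y$, a local homomorphism $\psi$ from $G$ to $Y(\mathbb C)$, and $\rho\in\mathbb C(Y)$ such that*
$$t(aub)=\rho(\psi(u))\quad\text{for a.e. }u\text{ near }1.$$

*Proof.* Shrink the box so that $r,s$ are dominant into varieties $X_1,X_2$. Pick $(a_0,b_0)$ in the box and replace $r(x),s(y),t(z)$ by $r(a_0x),s(yb_0),t(a_0zb_0)$. We may then assume $U_1=U_2=O\ni1$.

Write $t(xy)=R(r(x),s(y))$ with $R=P/Q$. For a.e. $b\in O$, we have $s(b)\in X_2$ and this formula holds, with nonzero denominator, at $(x,b)$ for a.e. $x\in O$. The corresponding points $s(b)$ are Zariski dense in $X_2$. The same is true on the other side. Lemma 2.3 gives finite sets $T_1,T_2\subseteq O$ such that, on $O\times O$,
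$$t(xy)\text{ is rational in }\big((t(xb))_{b\in T_2},\ (t(ay))_{a\in T_1}\big).\tag{1}$$
Add $1$ to both sets, and put
$$\Phi(z)=\big(t(azb),\ t(az^{-1}b)\big)_{a\in T_1,\,b\in T_2}.$$
Substitute $(ax,yb)$ and $(ay^{-1},x^{-1}b)$ for $(x,y)$ in (1). This shows that $\Phi(xy)$ is rational in $(\Phi(x),\Phi(y))$ near $(1,1)$. Also $\Phi(z^{-1})$ is a permutation of $\Phi(z)$. Hence, for $x,y,z$ in some open $O'$ with $1\in O'\subseteq O$,
$$\Phi(xy^{-1}z)\text{ is rational in }(\Phi(x),\Phi(y),\Phi(z)).\tag{2}$$

Choose a nonempty open $U\subseteq O'$ on which $\Phi$ is dominant, say into $X$. By KU, choose $e\in U$ such that the formulas in (2) remain valid a.e. when any one of the three variables is fixed at $e$. The map $\Psi(u)=\Phi(eu)$ is dominant into $X$ near $1$. We have
$$euv=(eu)e^{-1}(ev),\qquad ev=e(eu)^{-1}(euv),\qquad eu=(euv)(ev)^{-1}e.$$
So near $(1,1)$, each of $\Psi(u),\Psi(v),\Psi(uv)$ is rational in the other two. Any two of them form a dominant map into $X\times X$.

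Consequently $\Psi(uv)=m(\Psi(u),\Psi(v))$ a.e., for a rational map $m:X\times X\dashrightarrow X$ satisfying both birationality conditions of Weil's theorem. Computing $\Psi(uvw)$ in two ways shows that $m$ is associative.

Let $\iota:X\dashrightarrow Y$ be given by Weil's theorem. By Lemma 2.1, $\iota\circ\Psi$ agrees a.e. near $1$ with a local homomorphism $\psi$. Finally, $t(eu)$ is a coordinate of $\Psi(u)=\iota^{-1}(\psi(u))$. Undoing the translation gives the result with $a=a_0e$ and $b=b_0$. ∎

**Lemma 2.5.** *Let $G$ be a countable product of connected, simply connected Lie groups. Every local homomorphism from $G$ to a Lie group agrees near $1$ with a continuous homomorphism that factors through a finite subproduct.*

*Proof.* Every neighborhood of $1$ contains the product of all but finitely many factors. Lie groups have no small subgroups, so the local homomorphism kills one such product. On the remaining finite product it extends globally by simple connectedness. ∎

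## 3. Generic triples

Let $M$ be a transitive model of ZFC. Polish spaces, Borel maps and varieties coded in $M$ are reinterpreted in larger models, and $X^M$ is the set of points of $X$ in $M$. A point is *generic over $M$* if it avoids all meager Borel sets coded in $M$.

If $x$ is generic, every real of $M[x]$ is the value at $x$ of a Borel function coded in $M$. A Borel property coded in $M$ that holds at $x$ holds a.e. on a neighborhood of $x$. A generic point of a nondiscrete Polish group generates an extension by one Cohen real.

We also allow $G=\mathbb R^I$ with $I$ uncountable. A generic point then amounts to $|I|$ Cohen reals, and each real of the extension depends on a set of coordinates that is countable in $M$.

**Lemma 3.1.** *If $M_1,M_2$ are mutually generic Cohen extensions of $M$, then $\mathbb C^{M_1}$ and $\mathbb C^{M_2}$ are linearly disjoint over $\mathbb C^M$. In particular their intersection is $\mathbb C^M$. The same holds for $\mathbb R$.*

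*Proof.* Suppose $\sum r_i(x)s_i(y)=0$, where $x,y$ are mutually generic, $r_i,s_i$ are Borel functions coded in $M$, and not all $s_i(y)$ are zero. This statement holds a.e. on a box around $(x,y)$. By KU in $M$, there is $y_0\in M$ such that it holds at $(x',y_0)$ for a.e. $x'$ near $x$, and so at $(x,y_0)$. Thus the $r_i(x)$ are linearly dependent over the field of $M$. ∎

A *generic triple* for $G$ over $M$ is a triple $(x_1,x_2,x_3)$ with $(x_1,x_2)$ generic in $G\times G$ and $x_3=x_1x_2$. Any two of its entries are mutually generic. Write
$$D_i=\mathbb R^{M[x_i]},\qquad K_i=\mathbb C^{M[x_i]}.$$

For generic $x\in G$, let $E(x)$ be the field generated by all numbers $\rho(\psi(x))$. Here $Y$ is a connected complex algebraic group, $\psi:G\to Y(\mathbb C)$ is a continuous homomorphism, and $\rho$ is a rational function on $Y$ regular at $\psi(x)$, all coded in $M$. Thus $\mathbb C^M\subseteq E(x)\subseteq\mathbb C^{M[x]}$.

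**Proposition 3.2.** *Let $(x_1,x_2,x_3)$ be a generic triple for $G$ over $M$.*

(a) *If $G$ is a Lie group with perfect Lie algebra, then $(D_1+D_2)\cap D_3=\mathbb R^M$.*

(b) *If $G=\mathbb R^I$, then $(D_1+D_2)\cap D_3$ is the $\mathbb R^M$-span of $1$ and the coordinates of $x_3$.*

(c) *If $G$ is a countable product of connected, simply connected Lie groups, then $E(x_3)\subseteq E(x_1)E(x_2)$, and the fields $K_1K_2$ and $K_3$ are linearly disjoint over $E(x_3)$.*

Part (b) for $G=\mathbb R$ is the key lemma of [LS].

*Proof.* (a), (b). In (b) we may assume that $I$ is countable. An element of the intersection has the form $t(x_3)=r(x_1)+s(x_2)$, with $r,s,t$ Borel in $M$. The equation $t(xy)=r(x)+s(y)$ holds a.e. on a box around $(x_1,x_2)$. Apply Lemma 2.2, in $M$, to every smaller box.

In case (a), local homomorphisms to $\mathbb R$ have zero differential, so they vanish near $1$. In case (b), they are linear in finitely many coordinates, by Lemma 2.5. So on a dense family of smaller boxes, $t(xy)$ is a.e. constant in case (a), and a.e. an affine function of finitely many coordinates of $xy$ in case (b). The generic pair lies in one of these boxes. The reverse inclusions are clear.

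(c) The same density argument, using Theorem 2.4 and Lemma 2.5, gives $K_3\cap K_1K_2\subseteq E(x_3)$. Indeed, once $\psi$ is global, the conclusion of Theorem 2.4 reads $t(z)=\rho(\psi(a)^{-1}\psi(z)\psi(b)^{-1})$ a.e. near $ab$. Conversely, $\psi(x_3)=\psi(x_1)\psi(x_2)$ gives $E(x_3)\subseteq E(x_1)E(x_2)$. Hence
$$K_3\cap K_1K_2=E(x_3).$$

For linear disjointness, suppose $b_n=\sum_{i<n}c_ib_i$, where all $b_i\in K_1K_2$, all $c_i\in K_3$, and $b_1,\dots,b_{n-1}$ are independent over $K_3$. It suffices to show that $c_i\in K_1K_2$.

Write $b_i=B_i(x_1,x_2)$, where $B_i(x,y)$ is a rational expression in Borel functions of $x$ and Borel functions of $y$, coded in $M$. Give it the value $0$ where its denominator vanishes. In $M[x_3]$ define
$$\beta_i(y)=B_i(y,y^{-1}x_3).$$
Since $x_1$ is generic over $M[x_3]$, there are an open $U\ni x_1$ and a dense $G_\delta$ set $D\subseteq U$, coded in $M[x_3]$, on which the $\beta_i$ are continuous and $\beta_n=\sum_{i<n}c_i\beta_i$.

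The vectors $(\beta_i(y))_{i<n}$, for $y\in D\cap M[x_3]$, span $K_3^{n-1}$. Otherwise a nonzero linear form over $K_3$ would kill them, and by continuity it would kill $(b_i)_{i<n}$. So $\det(\beta_i(y_j))_{i,j<n}\ne0$ for some $y_j\in D$.

The points $x_1d$, for $d\in G^M$, are dense in $G$ and generic over $M[x_3]$. Those in $U$ therefore lie in $D$, and by continuity we may take $y_j=x_1d_j$ with $d_j\in G^M$. Then
$$\beta_i(y_j)=B_i(x_1d_j,\ d_j^{-1}x_2)\in K_1K_2\qquad(i\le n).$$
Cramer's rule gives $c_i\in K_1K_2$. ∎

## 4. The models

### Small models

Start with $V=L[z_0]$, where the real $z_0$ codes the algebra $A$ if one is given. Let $V^*=V[g]$ be an extension by $\omega_2$ Cohen reals. Write $M\prec N$ if $N$ is an extension of $M$ by at most $\aleph_1$ Cohen reals, possibly none. This relation is transitive.

A *small model* is an inner model $M=V[a]$ of $V^*$, with $a\subseteq\omega_1$, such that $V^*$ is an extension of $M$ by $\omega_2$ Cohen reals. The models $V[g\restriction\alpha]$, $\alpha<\omega_2$, are small. Every set of at most $\aleph_1$ reals in $V^*$ belongs to all sufficiently large ones. Small models have the same cardinals as $V^*$ and satisfy CH. We need three further facts.

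**(S1)** If $M\prec M'\prec N$ and $M,N$ are small, then $M'$ is small.

**(S2)** If $M$ is small, every condition in the forcing for adding at most $\aleph_1$ Cohen reals belongs to an $M$-generic $h$ with $M[h]$ small.

**(S3)** If $M$ is small, then $M\prec V[g\restriction\alpha]$ for a club of $\alpha<\omega_2$.

The first two follow by combining or splitting Cohen products, and by homogeneity. For (S3), write $M=V[a]$ and $V^*=M[h]$. Fix names in $V$ for $a$ and $h$, and a name in $M$ for $g$. By the countable chain condition, for club many $\alpha$ we have $a,h\restriction\alpha\in V[g\restriction\alpha]$ and $g\restriction\alpha\in M[h\restriction\alpha]$. For these $\alpha$, $V[g\restriction\alpha]=M[h\restriction\alpha]$.

### Structures

Fix one of the following three kinds of structure. A *partial structure* in a small model $M$ is an element of $M$ that is, respectively:

- **(bases)** a $\mathbb Q$-linearly independent subset of $\mathbb R^M$;
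- **(automorphisms)** an automorphism of a subfield of $\mathbb C^M$;
- **(modules)** a left $A$-module structure, with the usual addition, on an $\mathbb R^V$-linear subspace of $\mathbb R^M$.

It is *total* if it spans $\mathbb R^M$, has domain $\mathbb C^M$, or has domain $\mathbb R^M$, respectively. We regard structures as sets of tuples, so that extension is inclusion.

**(E1)** Every partial structure in $M$ extends to a total structure in $M$.

This is standard for bases and automorphisms. For modules, an $\mathbb R^V$-linear complement of the domain is zero or has $\mathbb Q$-dimension $\aleph_1$, so it can be made a free $A$-module.

**(E2)** Let $s$ be total in $M$. Let $t_1,t_2\supseteq s$ be total in mutually generic Cohen extensions $M_1,M_2$ of $M$ that generate a small model. Then $t_1\cup t_2$ is contained in a partial structure in that model.

This follows from Lemma 3.1 and three elementary gluing facts, which we will use again:

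- Bases of two subspaces have independent union if they contain a common basis of the intersection.
- Module structures on two subspaces extend to the sum if they restrict to the same module structure on the intersection.
- Automorphisms of two fields that are linearly disjoint over $k$ extend to the compositum if they restrict to the same automorphism of $k$.

### The forcing

In $V^*$, let $\mathbb P$ consist of the pairs $(M,s)$ with $M$ small and $s$ total in $M$. Formally, $M$ is represented by $\mathcal P(\omega_1)^M$. Put
$$(N,t)\le(M,s)\iff M\prec N\text{ and }s\subseteq t.$$

By (S3) and (E1), countably many conditions have a common extension whenever their structures are contained in one partial structure in a small model. In particular $\mathbb P$ is $\sigma$-closed. Also, every real belongs to the model of a dense set of conditions.

Let $H\subseteq\mathbb P$ be generic over $V^*$, and let $S$ be the union of the structures in $H$. Let $W$ be the class of sets hereditarily definable in $V^*[H]$ from $S$, reals and ordinals. Then $W$ is a model of ZF with the same reals as $V^*$. In $W$, the set $S$ is a Hamel basis, an automorphism of $\mathbb C$, or an $A$-module structure on $\mathbb R$. We call the three models $W_{\rm bas}$, $W_{\rm aut}$ and $W_A$.

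DC holds in $W$ by the usual argument. Given a relation in $W$ in which every point has a successor, build a path in $V^*[H]$ as follows. At step $n$, choose a real $r_n$ such that some successor is ordinal definable from $S$ and $r_n$, and take the least such successor. The path is definable from $S$, ordinals and a single real.

**Lemma 4.1.** *Let $p=(M,s)\in\mathbb P$, and let $\theta$ be a statement of the forcing language whose parameters are $\dot S$, ordinals and reals of $M$.*

(a) *The relation $p\Vdash\theta$ is expressible in $M$, in terms of $s$, $z_0$ and the parameters, by a formula independent of $M$.*

(b) *$p$ decides $\theta$.*

*Proof.* Both $\mathbb P$ and $\dot S$ are definable in $V^*$ from $z_0$. So $p\Vdash\theta$ is a statement in $V^*$ about elements of $M$. By homogeneity, it holds exactly when adding $\omega_2$ Cohen reals forces it over $M$. This proves (a).

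Suppose extensions $(M[h_1],t_1)$ and $(M[h_2],t_2)$ of $p$ force $\theta$ and $\neg\theta$ respectively. By (a), these two facts are forced over $M$, for suitable names $\dot t_i$, by Cohen conditions in $h_1$ and $h_2$. By (S2), choose mutually generic $h_1',h_2'$ containing these Cohen conditions, with $M[h_1',h_2']$ small. By (S1) and (a), the pairs $(M[h_i'],\dot t_i[h_i'])$ are extensions of $p$ forcing $\theta$ and $\neg\theta$. By (E2) they are compatible, a contradiction. ∎

**Lemma 4.2.** *Let $f:X\to Y$ be a function in $W$ between Polish spaces. There is $p_0\in H$ such that every $p=(M,s)\le p_0$ forces $f\restriction X^M$ to equal a function*
$$f_p:X^M\to Y^M$$
*that is definable in $M$ from $s$, uniformly in $p$. If $q\le p$, then $f_p\subseteq f_q$.*

*Proof.* Fix a definition of $f$ from $S$, ordinals and a real. Choose $p_0\in H$ whose model contains this real and codes for $X,Y$, and which forces that the definition gives a function. For $x\in X^M$, Lemma 4.1 shows that $p$ decides which basic open sets contain $f(x)$, and that these decisions are uniformly definable in $M$. ∎

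When using this lemma, we always take $p_0$ to force the stated properties of $f$, and its model to contain codes for the relevant structure on $X$ and $Y$.

## 5. The rigidity lemma and Theorem B

From now on, generic points and generic triples over a small model are always required to generate small models. By (S2), such points exist in every nonempty open set. By (S1), each entry of such a triple generates a small model.

**Lemma 5.1 (Rigidity).** *Let $f:X\to Y$ be a homomorphism of Polish groups in $W$, and let $p=(M,s)\le p_0$. In $M$, let $G$ be a nondiscrete Polish group or $\mathbb R^I$ with $|I|=\aleph_1$, and let $\pi:G\to X$ be a continuous homomorphism.*

*Suppose that each generic $x\in G$ is assigned a nonempty set $\mathrm{St}(x)$ of total structures in $M[x]$ extending $s$, uniformly definable in $M[x]$ from $x$ and parameters in $M$. Assume:*

$(*)$ *For every generic triple and all $t_i\in\mathrm{St}(x_i)$, the three conditions $(M[x_i],t_i)$ have a common extension.*

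*Then there is a continuous homomorphism $\varphi:G\to Y$ in $M$ such that:*

(i) *$f_{(M[x],t)}(\pi x)=\varphi(x)$ for all generic $x$ and all $t\in\mathrm{St}(x)$;*

(ii) *$f_p(\pi u)=\varphi(u)$ for every $u\in G^M$ such that $\mathrm{St}(x)\subseteq\mathrm{St}(xu)$ for generic $x$.*

*Proof.* Write $v(x,t)=f_{(M[x],t)}(\pi x)$. By $(*)$,
$$v(x_3,t_3)=v(x_1,t_1)\,v(x_2,t_2)\tag{3}$$
for every generic triple and all $t_i\in\mathrm{St}(x_i)$. Every generic $x$ is the third entry of a generic triple: take $x_1$ generic over $M[x]$ and $x_2=x_1^{-1}x$. So (3) shows that $v(x,t)$ does not depend on $t$.

This value is uniformly definable in $M[x]$, so it is given by a single name in $M$. It therefore equals $\varphi_0(x)$ for a Borel function $\varphi_0$ coded in $M$. If $G=\mathbb R^I$, this function factors through a countable subproduct, and we work in that subproduct.

Generic pairs exist in every open box, so (3) implies $\varphi_0(xy)=\varphi_0(x)\varphi_0(y)$ a.e. By Lemma 2.1, $\varphi_0$ agrees a.e. with a continuous homomorphism $\varphi$ in $M$. This proves (i).

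For (ii), take a generic $x$ and $t\in\mathrm{St}(x)$, and let $q=(M[x],t)$. The point $xu$ is generic, $M[xu]=M[x]$, and $t\in\mathrm{St}(xu)$. Hence
$$\varphi(x)\varphi(u)=\varphi(xu)=f_q(\pi x\cdot\pi u)=\varphi(x)f_p(\pi u).\qquad∎$$

**Proposition 5.2.** *In $W_{\rm bas}$ and in $W_A$, every homomorphism $f$ from a connected Lie group $G$ with perfect Lie algebra to a Polish group is continuous.*

*Proof.* Assume $G$ is nontrivial, and let $p=(M,s)\le p_0$. Take $\pi=\mathrm{id}$, and let $\mathrm{St}(x)$ consist of all total structures in $M[x]$ extending $s$.

For a generic triple, $t_1$ and $t_2$ glue to a structure on $D_1+D_2$. By Proposition 3.2(a), this space meets $D_3$ in $\mathbb R^M$, so the result glues with $t_3$. Thus $(*)$ holds.

Every $u\in G^M$ satisfies the hypothesis of Lemma 5.1(ii), so $f_p$ is continuous. Every convergent sequence in $G$ lies in the model of some $p\in H$ below $p_0$. Hence $f$ is continuous. ∎

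**Proof of Theorem B.** Work in $W_{\rm bas}$, where $S$ is a Hamel basis and Proposition 5.2 holds.

A field automorphism of $\mathbb C$ acts entrywise on $\mathrm{SL}_2(\mathbb C)$. This map is continuous, and restricting to the unipotent upper triangular matrices shows that the field automorphism is continuous.

A derivation $\partial$ of $\mathbb R$ gives the ring homomorphism $x\mapsto x+\partial(x)\varepsilon$ into $\mathbb R[\varepsilon]/(\varepsilon^2)$. The same argument with $\mathrm{SL}_2(\mathbb R)$ shows that $\partial$ is continuous. It vanishes on $\mathbb Q$, so it is zero.

Finally, a transcendence basis containing $b$ yields the nonzero derivation $\partial/\partial b$. No choice is needed here, because derivations extend uniquely to algebraic extensions in characteristic zero. ∎

The same argument shows that $W_A$ contains no wild automorphism.

## 6. Proof of Theorem A

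In this section the structures are automorphisms. Let $(M,s)$ be a condition, and consider a generic triple over $M$ for a group as in Proposition 3.2(c). Let $t_i\supseteq s$ be total in $M[x_i]$. By Lemma 3.1, $t_1$ and $t_2$ have a unique common extension $t_{12}$ to $K_1K_2$. Proposition 3.2(c) and the third gluing fact give the following.

**Lemma 6.1.** *If $t_{12}$ and $t_3$ restrict to the same automorphism of $E(x_3)$, then the three conditions $(M[x_i],t_i)$ have a common extension.* ∎

### The automorphism group

Let $\Delta=\langle\sigma,c\mid c^2=1\rangle=\mathbb Z*\mathbb Z/2$. It acts on $\mathbb C$ in $W_{\rm aut}$, with $\sigma$ acting as $S$ and $c$ as conjugation. Similarly, each condition $(M,s)$ gives an action on $\mathbb C^M$. We show that $\Delta\to\mathrm{Aut}(\mathbb C)$ is bijective in $W_{\rm aut}$.

Consider the Polish group
$$G=\{x\in\mathrm{SL}_2(\mathbb C)^\Delta:\ x(c\delta)=\overline{x(\delta)}\text{ for all }\delta\in\Delta\}.$$
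It is a countable product of copies of the simply connected group $\mathrm{SL}_2(\mathbb C)$. For finite $J\subseteq\Delta$ with $cJ=J$, its projection $G_J$ is a real form of $\mathrm{SL}_2(\mathbb C)^J$.

**Lemma 6.2.** *Every continuous homomorphism from $G$ to a connected complex algebraic group $Y$ has the form $x\mapsto\vartheta(x\restriction J)$, for such a set $J$ and an algebraic homomorphism $\vartheta:\mathrm{SL}_2^J\to Y$.*

*Proof.* As in Lemma 2.5, the homomorphism factors through some $G_J$. Complexifying its differential gives a Lie algebra homomorphism $\mathfrak{sl}_2(\mathbb C)^J\to\mathrm{Lie}(Y)$.

By Chevalley's structure theorem, $Y$ has a normal linear algebraic subgroup with commutative quotient. The image of our Lie algebra homomorphism is perfect, so it lies in the Lie algebra of that subgroup. Since $\mathrm{SL}_2^J$ is semisimple and simply connected, the Lie algebra homomorphism is the differential of an algebraic homomorphism $\vartheta$. This agrees with the given homomorphism on the connected group $G_J$. ∎

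Fix a condition $p=(M,s)$, and let $x\in G$ be generic over $M$. By Lemma 6.2, $E(x)$ is generated over $\mathbb C^M$ by the entries of the matrices $x(\delta)$. A nonzero regular function on $\mathrm{SL}_2^J$ cannot vanish on a nonempty open subset of the real form $G_J$. So the algebraic relations among these entries over $\mathbb C^M$ are generated by the equations $\det x(\delta)=1$.

It follows that $s$ extends to an automorphism of $E(x)$ by the rule
$$x(\delta)\mapsto x(\sigma\delta)\qquad(\delta\in\Delta).$$
Let $\mathrm{St}(x)$ be the set of total structures in $M[x]$ extending this automorphism. It is nonempty by (E1).

*Injectivity.* For $t\in\mathrm{St}(x)$, the condition $(M[x],t)$ forces $\delta(x(1))=x(\delta)$ for all $\delta$, by induction on word length. We have $x(\delta)\neq x(1)$ for $\delta\ne1$. Such conditions are dense, so $\Delta$ acts faithfully.

*Surjectivity.* Let $\tau\in W_{\rm aut}$ be an automorphism of $\mathbb C$, and let $f$ be its entrywise action on $\mathrm{SL}_2(\mathbb C)$. Take any $p=(M,s)\in H$ below $p_0$, and put $\pi(x)=x(1)$. For a generic triple and $t_i\in\mathrm{St}(x_i)$,
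$$t_{12}(x_3(\delta))=x_1(\sigma\delta)\,x_2(\sigma\delta)=x_3(\sigma\delta).$$
So $(*)$ holds by Lemma 6.1. Let $\varphi:G\to\mathrm{SL}_2(\mathbb C)$ be given by Lemma 5.1, and write $\varphi(x)=\vartheta(x\restriction J)$ by Lemma 6.2.

For $a\in\mathrm{SL}_2(\mathbb C^M)$, define $u_a\in G^M$ by $u_a(\delta)=\delta(a)$. Every $t\in\mathrm{St}(x)$ sends $x(\delta)u_a(\delta)$ to $x(\sigma\delta)u_a(\sigma\delta)$. Thus $\mathrm{St}(x)\subseteq\mathrm{St}(xu_a)$, and Lemma 5.1(ii) gives
$$\tau(a)=\vartheta\big((\delta(a))_{\delta\in J}\big)\qquad(a\in\mathrm{SL}_2(\mathbb C^M)).$$

In particular $\vartheta$ is nontrivial. A nontrivial two-dimensional algebraic representation of $\mathrm{SL}_2^J$ is equivalent to a coordinate projection. Taking traces, we find a single $\delta\in J$ with $\tau(\operatorname{tr}a)=\delta(\operatorname{tr}a)$ for all $a$. Every element of $\mathbb C^M$ is such a trace, so $\tau=\delta$ on $\mathbb C^M$.

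If $\tau$ differed from every element of the countable group $\Delta$, we could have chosen $M$ to contain a witness for each difference. This would contradict the previous paragraph. Hence $\mathrm{Aut}(\mathbb C)=\Delta$.

### There is no basis

**Lemma 6.3.** *Let $(M,s)$ be a condition and $(x_1,x_2,x_3)$ a generic triple for $(\mathbb R,+)$ over $M$. There are total structures $t_i\supseteq s$ in $M[x_i]$ such that the conditions $(M[x_i],t_i)$ have a common extension.*

*Proof.* Work first in $M$. Let $\mathcal E$ be the set of meromorphic functions on $\mathbb C$ of the form
$$F(z)=\rho(\exp_Y(zv)).$$
Here $Y$ is a connected algebraic group, $v\in\mathrm{Lie}(Y)$, the subgroup $\exp_Y(\mathbb Cv)$ is Zariski dense, and $\rho\in\mathbb C(Y)$. Taking Zariski closures in products of groups shows that $\mathcal E$ is a field. Every continuous homomorphism $\mathbb R\to Y(\mathbb C)$ has the form $x\mapsto\exp_Y(xv)$. Therefore
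$$E(x_i)=\{F(x_i):F\in\mathcal E\}.$$

For $F\in\mathcal E$, let $F^s$ be the series obtained by applying $s$ to the Laurent coefficients of $F$ at $0$. We claim that $F^s$ is again the expansion of an element of $\mathcal E$.

The Taylor expansion of $\exp_Y(zv)$ is the unique $\gamma\in Y(\mathbb C[[z]])$ with $\gamma(0)=1$ and $\gamma^{-1}\gamma'=v$. Zariski density means that $\gamma$ lies in no proper closed subvariety, and the Laurent series of $F$ is $\rho(\gamma)$. These are algebraic statements, so they are preserved on applying $s$ to all coefficients. Thus $F^s$ is the expansion of $\rho^s(\exp_{Y^s}(zv^s))$, where $Y^s,v^s,\rho^s$ are the conjugates of $Y,v,\rho$ under $s$. This proves the claim. The same holds for $s^{-1}$, so $F\mapsto F^s$ is an automorphism of $\mathcal E$ extending $s$.

Let $\mathcal F$ be the field of meromorphic functions on $\mathbb C^2$ generated by $F(z)$, $F(w)$ and $F(z+w)$, for $F\in\mathcal E$. It embeds in the fraction field of $\mathbb C[[z,w]]$. Applying $s$ to coefficients sends these generators to $F^s(z)$, $F^s(w)$ and $F^s(z+w)$, and so defines an automorphism of $\mathcal F$.

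A nonzero meromorphic function on $\mathbb C^2$ is finite and nonzero on a dense open subset of $\mathbb R^2$. Hence evaluation at the generic pair $(x_1,x_2)$ is a field embedding of $\mathcal F$. We obtain an automorphism of $E(x_1)E(x_2)$ such that
$$F(x_i)\mapsto F^s(x_i)\qquad(F\in\mathcal E,\ i=1,2,3).$$
Its restriction to $E(x_i)$ belongs to $M[x_i]$. Extend that restriction to a total structure $t_i$ in $M[x_i]$, and apply Lemma 6.1. ∎

Suppose $B\in W_{\rm aut}$ is a Hamel basis or a transcendence basis of $\mathbb R$. For $y\in\mathbb R$, let $f(y)$ be the least finite subset of $B$ on which $y$ depends linearly or algebraically, respectively. Apply Lemma 4.2 to $f$, and then Lemma 6.3 to $p_0=(M,s)$ and a generic triple.

A common extension of the three resulting conditions forces $f(x_i)\subseteq M[x_i]$ for each $i$. Since $x_3=x_1+x_2$, it also forces $f(x_3)\subseteq f(x_1)\cup f(x_2)$. By pairwise mutual genericity, it forces $f(x_3)\subseteq M$. Then $x_3$ is algebraic over $\mathbb R^M$, so $x_3\in M$, a contradiction. This proves Theorem A. ∎

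## 7. Proofs of Theorem C and Corollary D

In this section the structures are $A$-modules. For a small model $M$, put $\Lambda^M=\mathbb R^M*_{\mathbb Q}A$. A total structure in $M$, together with real multiplication, makes $\mathbb R^M$ a left $\Lambda^M$-module.

We recall the normal form for coproducts. Choose $\mathbb Q$-bases $\{1\}\sqcup\mathcal A$ of $A$ and $\{1\}\sqcup\mathcal B$ of $\mathbb R^M$, in $M$. The words whose letters alternate between $\mathcal A$ and $\mathcal B$ form a $\mathbb Q$-basis of $\Lambda^M$. Let $I$ be the set of these words that do not begin with a letter of $\mathcal B$, including the empty word $1$. Then $I$ is a basis of $\Lambda^M$ as a left $\mathbb R^M$-vector space, and $1\le|I|\le\aleph_1$.

If $M\prec N$, extending $\mathcal B$ shows that $\Lambda^M\subseteq\Lambda^N$ and that $I$ is contained in a corresponding basis $I'$ of $\Lambda^N$. In $W_A$, the ring $\Lambda=\mathbb R*_{\mathbb Q}A$ is the union of the rings $\Lambda^M$ for $(M,s)\in H$. The structure $S$ gives a ring homomorphism $\Lambda\to\mathrm{End}(\mathbb R,+)$. We show that it is bijective.

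### Step 1: generic free modules

Fix a condition $(M,s)$ and let $G=\mathbb R^I$. Identify a point $x\in G$, in any extension of $M$, with its $\mathbb R^M$-linear extension $x:\Lambda^M\to\mathbb R$.

If $x$ is generic, then the real number $1$ and the coordinates of $x$ are linearly independent over $\mathbb R^M$. So $s$ extends to a partial structure on $\mathbb R^M\oplus x(\Lambda^M)$ by
$$a\cdot x(\mu)=x(a\mu)\qquad(a\in A,\ \mu\in\Lambda^M).\tag{4}$$
Let $\mathrm{St}(x)$ be the set of its total extensions in $M[x]$. In each of them,
$$\mu\cdot x(1)=x(\mu)\qquad(\mu\in\Lambda^M).\tag{5}$$

We check $(*)$. Given a generic triple and $t_i\in\mathrm{St}(x_i)$, glue $t_1,t_2$ on $D_1+D_2$. By Proposition 3.2(b),
$$(D_1+D_2)\cap D_3=\mathbb R^M\oplus x_3(\Lambda^M).$$
The glued structure satisfies $a\cdot x_3(\mu)=x_1(a\mu)+x_2(a\mu)=x_3(a\mu)$. So it agrees with $t_3$ on this intersection, and all three structures glue.

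### Step 2: injectivity

Let $0\ne\lambda\in\Lambda$. Any condition $(M,s)$ with $\lambda\in\Lambda^M$ has an extension $(M[x],t)$ with $t\in\mathrm{St}(x)$. By (5), this extension forces $\lambda\cdot x(1)=x(\lambda)\notin M$. By density, $\lambda$ takes an irrational value on $\mathbb R$. In particular $\Lambda$ acts faithfully.

### Step 3: every endomorphism is locally in $\Lambda$

Let $f\in W_A$ be an endomorphism of $(\mathbb R,+)$, and let $p=(M,s)\le p_0$. Apply Lemma 5.1 with $\pi(x)=x(1)$. A continuous homomorphism $\mathbb R^I\to\mathbb R$ is a finite linear combination of coordinates. So $\varphi(x)=x(\lambda_p)$ for some $\lambda_p\in\Lambda^M$.

For $y\in\mathbb R^M$, the map $u_y(\mu)=\mu\cdot y$ is $\mathbb R^M$-linear, so it is a point of $G^M$. It satisfies $a\cdot u_y(\mu)=u_y(a\mu)$, so $\mathrm{St}(x)\subseteq\mathrm{St}(x+u_y)$. Lemma 5.1(ii) gives
$$f_p(y)=u_y(\lambda_p)=\lambda_p\cdot y\qquad(y\in\mathbb R^M).\tag{6}$$

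### Step 4: the element of $\Lambda$ does not change

Let $q=(N,s')\le p$, and carry out Step 3 for $q$ using a basis $I'\supseteq I$. We show that $\lambda_q=\lambda_p$.

Take $x'\in\mathbb R^{I'}$ generic over $N$, and let $x=x'\restriction I$. Then $N$ and $M[x]$ are mutually generic over $M$, and $M[x]$ is small by (S1). We claim that
$$\big(\mathbb R^N\oplus x'(\Lambda^N)\big)\cap\mathbb R^{M[x]}=\mathbb R^M\oplus x(\Lambda^M).\tag{7}$$

Let $w=r+\sum_i r_ix'(i)$, with $r,r_i\in\mathbb R^N$, belong to $M[x]$. The coordinates outside $I$ are generic over $N[x]$, so $r_i=0$ for $i\notin I$. Thus $w$, $1$ and the $x(i)$ are linearly dependent over $\mathbb R^N$. By Lemma 3.1 they are dependent over $\mathbb R^M$. Since $1$ and the $x(i)$ are independent, $w$ belongs to the right side of (7). The reverse inclusion is clear.

Choose $t\in\mathrm{St}(x)$. By (7), it glues with the partial structure defined by (4) from $q$ and $x'$. So some $t'\in\mathrm{St}(x')$ extends $t$. Applying Lemma 5.1(i) over both $p$ and $q$ gives
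$$x'(\lambda_q)=f_{(N[x'],t')}(x'(1))=f_{(M[x],t)}(x(1))=x(\lambda_p)=x'(\lambda_p).$$
The map $x'$ is injective on $\Lambda^N$, so $\lambda_q=\lambda_p$.

Every real belongs to the model of some $q\in H$ below $p_0$. By (6), $f$ is therefore the action of $\lambda_{p_0}$. This proves $\mathrm{End}(\mathbb R,+)\cong\Lambda$.

By Step 2, no nonzero endomorphism takes only rational values. A Hamel basis would supply such an endomorphism, so there is none. Wild automorphisms were excluded in Section 5. This proves Theorem C. ∎

### Proof of Corollary D

In $W_A$, homomorphisms $\mathbb R^m\to\mathbb R^n$ are exactly the $n\times m$ matrices over $\Lambda$. Statements about finite matrices over $\Lambda$ are absolute between $W_A$ and $V^*[H]$, so we may use ZFC to prove them.

**Item 1.** For a field $k$, let $L_k$ be the Leavitt algebra, universally generated by the entries of a row and a column of length $d+1$ that are inverse to each other. Its free modules of ranks $m,n\ge1$ are isomorphic exactly when $m\equiv n\pmod d$ ([Le]; see also [B2, §6]).

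Take $A=L_{\mathbb Q}$. Then $\mathbb R\cong\mathbb R^{d+1}$, which gives all the required isomorphisms. Conversely, an isomorphism $\mathbb R^m\cong\mathbb R^n$ gives mutually inverse rectangular matrices over $\Lambda$. Their images under $\Lambda\to\mathbb R\otimes_{\mathbb Q}A=L_{\mathbb R}$ show that $m\equiv n\pmod d$.

**Item 2.** Take $A=\mathbb Q[h]$, and grade $\Lambda$ by degree in $h$. Then $\Lambda_0=\mathbb R$ and $\Lambda_n\cong\mathbb R^{\otimes_{\mathbb Q}(n+1)}$, and multiplication induces isomorphisms $\Lambda_m\otimes_{\mathbb R}\Lambda_n\to\Lambda_{m+n}$. A tensor product of nonzero vectors over a field is nonzero, so degrees add under multiplication.

Hence the only idempotents of $\Lambda$ are $0$ and $1$, and its only units are the nonzero reals. So $\mathbb R$ is indecomposable and its automorphisms are continuous. The element $h$ is not a real scalar, so it acts discontinuously.

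**Item 5.** For a ring $R$, let $\mathcal V(R)$ be the monoid of isomorphism types of finitely generated projective modules, equivalently of equivalence classes of idempotent matrices. The monoid in item 5 is $\mathcal V(\Lambda)$.

Bergman's coproduct theorem [B1, §2] says that $\mathcal V$ of a coproduct of nonzero algebras over a field $k$ is the pushout of their monoids over $\mathcal V(k)$. Since $\mathcal V(\mathbb Q)\to\mathcal V(\mathbb R)$ is an isomorphism, so is $\mathcal V(A)\to\mathcal V(\Lambda)$.

By the theorem of Bergman and Dicks [B2, §6; BD], every conical commutative monoid with a nonzero order unit is $(\mathcal V(A),[A])$ for some $\mathbb Q$-algebra $A$. If the monoid is countable, we can make $A$ countable by passing to an elementary subalgebra containing the entries of one idempotent matrix from each class.

**Item 3.** Take $A=\mathbb Q(i)$. The element $i$ acts as an automorphism with square $-1$, which is necessarily discontinuous. As above, $\mathcal V(\Lambda)=\mathbb N$ with $[\Lambda]=1$, so $\Lambda$ has only trivial idempotents. An involution $j$ gives the idempotent $(1+j)/2$, so $j=\pm1$.

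**Item 4.** Take $A=\mathbb Q\times\mathbb Q$. The element $(1,-1)$ acts as a discontinuous involution, and Theorem C excludes homomorphisms onto $\mathbb Q$. ∎
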